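\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The distribution of eigenvector self-overlaps at complex eigenvalues of the real and complex elliptic Ginibre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

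\begin{document}
\maketitle

\begin{abstract}
\noindent
Crumpton, Fyodorov and W\"urfel computed the mean self-overlap of left and right eigenvectors at a complex eigenvalue of the real and complex elliptic Ginibre ensembles, and asked for its distribution. We determine this distribution for every matrix size $N$ and every ellipticity $\tau\in[0,1)$. In the complex ensemble the density is a closed expression in Hermite polynomials. In the real ensemble we find the joint law of a non-real eigenvalue and its spectral projector, in terms of a Gaussian moment whose dimension does not depend on $N$. This case is new even for $\tau=0$. As $N\to\infty$, we prove that both ensembles follow the complex Ginibre law in the bulk whenever $N(1-\tau)\to\infty$, and at the edge for fixed $\tau$. We obtain new limit laws near the real axis in the real ensemble, and at weak non-Hermiticity in both ensembles.
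\end{abstract}

\section{Introduction}

A simple eigenvalue $z$ of a matrix $X$ has a spectral projector $P=\mathbf v_R\mathbf v_L^\dagger$, built from right and left eigenvectors with $\mathbf v_L^\dagger\mathbf v_R=1$. Its \emph{self-overlap}
\[
\OO=\Tr PP^\dagger=\|\mathbf v_L\|^2\|\mathbf v_R\|^2\ge1
\]
is the squared condition number of $z$. For random matrices $\OO$ is heavy-tailed and does not concentrate, so its mean gives only partial information.

Chalker and Mehlig \cite{CM} computed the mean for the complex Ginibre ensemble. The distribution in that ensemble was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{F}. The latter paper also treats the \emph{real} eigenvalues of real Ginibre matrices, and this was extended to the real elliptic ensemble in \cite{FT,T}. Osman \cite{O} proved that the Ginibre limit laws are universal for complex matrices with independent entries, and for the real eigenvalues of real ones.

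For complex eigenvalues of the real Ginibre ensemble, and of the complex and real elliptic ensembles (eGinUE and eGinOE), the available results concern the mean. It was found at finite $N$ in \cite{WCF,CFW} and analysed at the edge in \cite{CW}. The distribution is posed as an open problem in \cite[Section 2.3]{CFW}, and the case of real matrices is also recorded as open in \cite{O}. Related recent work treats right eigenvectors in the eGinOE \cite{BCD}, and mean overlaps in other symmetry classes by replica methods \cite{CXR}.

Here we find the distribution in both elliptic ensembles. As in \cite{F,CFW}, we start from the incomplete Schur decomposition. We then use the left eigenvector itself as an integration variable, which avoids ratios of determinants. A change of variables serves the same purpose in \cite{O}. For elliptic matrices this substitution changes the Gaussian weight of one or two rows. We show that a diagonal rescaling turns the new weight into one that obeys a duality formula, up to an independent random block of size one or two.

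Section \ref{sec:results} states the results. Section \ref{sec:finite} proves the finite $N$ formulas, and Section \ref{sec:asym} proves the limit laws.

\section{Statement and Discussion of the Main Results}\label{sec:results}

\subsection{Remarks on the ensembles}

\begin{defn}
Let $0\le\tau<1$ and $\sigma^2=1-\tau^2$. The eGinUE ($r=1$) and the eGinOE ($r=2$) consist of complex, respectively real, $N\times N$ matrices with density proportional to
$\exp[-\RE\Tr(XX^\dagger-\tau X^2)/(r\sigma^2)]$.
\end{defn}

Angular brackets denote expectation. For $z=x+iy$ we put
\[
z_0=x_0+iy_0=\frac{x}{1+\tau}+\frac{iy}{1-\tau},\qquad V=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}.
\]
Thus $z=z_0+\tau\bar z_0$, and the elliptic droplet is $|z_0|^2<N$. In the eGinOE we always take $y>0$. We also use
\[
p_j(z)=\tau^{j/2}\mathrm{He}_j(z/\sqrt\tau),\qquad G_N=\sum_{j=0}^{N-1}\frac{|p_j(z)|^2}{j!},\qquad
\WW[L]=L\,\partial_z\partial_{\bar z}L-\partial_zL\,\partial_{\bar z}L,
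\]
where $\mathrm{He}_j$ are the monic Hermite polynomials and $p_j=z^j$ for $\tau=0$.

The mean eigenvalue density $\rho_N(z)$ and the joint densities $\mathcal P_N$ below refer to sums over eigenvalues, without a factor $1/N$. The law \emph{given $z$} is the one with density $\mathcal P_N/\rho_N$.

\begin{rem}[Coordinates in the eGinOE]\label{rem:coord}
For $u\in\mathbb R^2$ let
\[
u_0=\sqrt{1+|u|^2},\qquad J_u=\begin{pmatrix}u_1&u_2+u_0\\u_2-u_0&-u_1\end{pmatrix},\qquad Z=x+yJ_u,\qquad P_Z=\tfrac12(1-iJ_u),
\]
and write $J=J_0$. Then $P_Z$ is the spectral projector of $Z$ at $z$. For $N\ge4$ there is a real orthonormal basis in which $Z$ is the upper left block of $X$ and the only non-zero rows of $P$ are $P_Z(1,T^{1/2},0)$, with $T=\diag(t_1,t_2)>0$; see Section \ref{sec:schur}. The triple $(t_1,t_2,u)$ is defined up to replacing it by $(t_2,t_1,-u)$, and we make this choice uniformly at random. It determines $P$ up to orthogonal conjugation. In particular,
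\begin{equation}\label{Oreal}
\OO=u_0^2+\tfrac12u_0\big[t_1(u_0-u_2)+t_2(u_0+u_2)\big].
\end{equation}
We write $\Omega=1+T=\diag(\omega_1,\omega_2)$.
\end{rem}

\subsection{Statement of the main results}

\begin{thm}[eGinUE]\label{thm:U}
Let $N\ge2$. The joint density of an eigenvalue $z$ and of $t=\OO-1$ is, with $\omega=1+t$,
\begin{equation}\label{PU}
\mathcal P_N(z,t)=\frac{\sigma^6\,t^{N-2}}{\pi(t+\sigma^2)^{N+2}\sqrt{\omega^2-\tau^2}}
\exp\Big[-2V+\frac{\sigma^2x_0^2}{\omega-\tau}+\frac{\sigma^2y_0^2}{\omega+\tau}\Big]\,\Phi_N,
\end{equation}
where
\begin{gather}
\Phi_N=\av{\WW[L_\zeta]}+\omega\av{|\zeta|^2}\WW[G_N]-\omega N\,\WW[G_{N+1}],\label{PhiU}\\
L_\zeta=\sum_{j=0}^{N-1}\frac{|p_{j+1}(z)+\zeta p_j(z)|^2+\omega(N-j)|p_j(z)|^2}{j!}.\notag
\end{gather}
The derivatives in $\WW$ are taken at fixed $\zeta$. The real and imaginary parts of $\zeta$ are independent Gaussians, with means and variances
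\begin{equation}\label{zeta}
\RE\zeta\sim\mathrm N\Big(\frac{-\tau tx_0}{\omega-\tau},\frac{\tau^2t^2}{2\sigma^2(\omega-\tau)}\Big),\qquad
\IM\zeta\sim\mathrm N\Big(\frac{\tau ty_0}{\omega+\tau},\frac{\tau^2t^2}{2\sigma^2(\omega+\tau)}\Big).
\end{equation}
\end{thm}

Only moments of $\zeta$ up to order four enter. For $\tau=0$ and $z=0$ the formula reduces to $N(N-1)t^{N-2}/(\pi\omega^{N+1})$, in agreement with \cite{BD,F}.

For the real ensemble we need some auxiliary matrices. Let $H$ be a $4\times4$ GUE matrix with $\av{|H_{fg}|^2}=1$. Let $Q$ be a $4\times4$ antisymmetric matrix with independent standard complex Gaussian entries above the diagonal. Put $\Sigma=\diag(1,1,-1,-1)$, $\hat z=x+iy\Sigma$, $\mathcal A=\hat z+i\sqrt\tau H$, and
\[
\Pf[Q,\mathbf A,\Omega]=\Pf\begin{pmatrix}Q\otimes1&\mathbf A\\-\mathbf A^T&Q^\dagger\otimes\Omega\end{pmatrix}.
\]
Let $\Xi$ be a real Gaussian $2\times2$ matrix with
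\begin{equation}\label{Xi}
\av{\Xi_{ij}}=\frac{c_{ij}}{\sigma^2}(\omega_jZ_{ij}+\tau Z_{ji}),\qquad
\operatorname{Cov}(\Xi_{ij},\Xi_{kl})=v_{ij}(\omega_j\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}),
\end{equation}
where
\[
c_{ij}=\frac{\sqrt{t_it_j(t_i+\sigma^2)(t_j+\sigma^2)}}{\omega_i\omega_j-\tau^2},\qquad
v_{ij}=\frac{\tau^2t_it_j}{\sigma^2(\omega_i\omega_j-\tau^2)}.
\]
The matrices $H,Q,\Xi$ are independent. Define two Pfaffians, of sizes $8$ and $16$, by
\begin{equation}\label{DPi}
\DD=\Pf[Q,\mathcal A,1],\qquad \Pi=\Pf[Q,\mathbf A,\Omega],\qquad
\mathbf A=\mathcal A\otimes1+\sigma^{-2}\hat z\otimes T-1\otimes\Xi .
\end{equation}

\begin{thm}[eGinOE]\label{thm:O}
Let $N\ge4$. The joint density of a non-real eigenvalue $z$ and of $(t_1,t_2,u)\in(0,\infty)^2\times\mathbb R^2$ is
\begin{equation}\label{PO}
\begin{split}
\mathcal P_N={}&\frac{(1-\tau)\sigma^{12}y^2\,|t_1-t_2|}{4\pi^2(1+\tau)u_0\sqrt{\omega_1\omega_2-\tau^2}}
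\prod_{i=1}^2\frac{t_i^{(N-5)/2}}{(t_i+\sigma^2)^{(N+4)/2}\sqrt{\omega_i-\tau}}\\
&\times\exp\Big[-V-\frac{4y^2|u|^2+\mathcal V}{2\sigma^2}\Big]\,\Phi_N,
\qquad \Phi_N=\frac{\av{\DD^{N-4}\,\Pi}}{(N-4)!\,(N-2)!},
\end{split}
\end{equation}
where
\begin{equation}\label{calV}
\mathcal V=\sum_{i=1}^2\frac{(1-\tau)t_iZ_{ii}^2}{\omega_i-\tau}
+\frac{t_2(t_2+\sigma^2)Z_{12}^2+t_1(t_1+\sigma^2)Z_{21}^2-2\tau t_1t_2Z_{12}Z_{21}}{\omega_1\omega_2-\tau^2}.
\end{equation}
The law of $\OO$ is the image of this law under \eqref{Oreal}.
\end{thm}

Here $\Phi_N$ is a polynomial in $x,y,u_0,u_1,u_2$, given by a moment of 32 Gaussian variables. The sizes $N=2,3$ are elementary; see Remark \ref{rem:small}. All the limits below are limits in distribution, given $z$, as $N\to\infty$.

\subsubsection{Strong non-Hermiticity}

\begin{cor}[Bulk and edge]\label{cor:SNH}
Consider either ensemble. Fix $w\in\mathbb C$, with $\IM w>0$ in the eGinOE.

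\emph{(a)} Let $|w|<1$, and let $\tau=\tau_N$ be any sequence with $N(1-\tau)\to\infty$. Put $z=\sqrt N(w+\tau\bar w)$ and $\Lambda=N\sigma^2(1-|w|^2)$. Then $\OO/\Lambda$ has the limiting density $s^{-3}e^{-1/s}$.

\emph{(b)} Let $|w|=1$, fix $\tau<1$ and $\delta\in\mathbb R$, and let $\beta=|1-\tau w^2|$. Put $z=\sqrt N(w+\tau\bar w)+\frac{\sigma\delta}{2\beta}(w-\tau\bar w)$ and $\Lambda=\sigma\beta\sqrt N$. Then $\OO/\Lambda$ has the limiting density
\[
\frac{2\,e^{\delta/s-1/(2s^2)}}{\erfc(\delta/\sqrt2)\,s^5}\,\Psi_\delta(s),\qquad
\Psi_\delta(s)=\frac1{2\pi}\det\Big[\int_\delta^\infty v^{j+k}\big(1+s(v-\delta)\big)e^{-v^2/2}dv\Big]_{j,k=0}^1 .
\]
\end{cor}

These are the complex Ginibre laws of \cite{BD,F}; the determinantal form of the second appears in \cite{O}. Close to the real axis, the real ensemble has a different law.

\begin{cor}[Depletion regime]\label{cor:dep}
In the eGinOE fix $\tau<1$, $y>0$ and $w\in(-1,1)$, and let $x=\sqrt N(1+\tau)w$. Put $\Lambda=N\sigma^2(1-w^2)$, $\kappa=4y^2/\sigma^2$ and $\mu_j=\int_0^1p^j(1-p)e^{-\kappa p}dp$. Then $\OO/\Lambda$ has the limiting density
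\[
\frac{e^{\kappa/2}\,s^{-5}}{\int_1^\infty e^{-\kappa a^2/2}da}\int_1^\infty\!\!da\int_1^\infty\!\!db\int_0^\pi\!\frac{d\phi}\pi\,a^2b^2e^{-\mathcal E}
\Big[\mu_0(1+\kappa s)^2a^2b^2+\kappa s^2(\kappa\mu_2-2\mu_1\mathcal E)\Big],
\]
where $\mathcal E=\frac\kappa2(a^2+b^2)+\frac{ab}s\big(ab+\sqrt{(a^2-1)(b^2-1)}\cos\phi\big)$.
\end{cor}

\subsubsection{Weak non-Hermiticity}

Now suppose that
\begin{equation}\label{weak}
\frac{x_0}{\sqrt N}\to w\in(-1,1),\qquad \sigma^2(N-x_0^2)\to\gamma\in(0,\infty),\qquad \frac{y_0}{\sqrt{N-x_0^2}}\to\lambda_0\in\mathbb R .
\end{equation}
This is the weak bulk of \cite{FKS,CFW}. In the notation of \cite{CFW}, $\gamma=\pi^2\alpha^2(1-X^2/4)$.

\begin{cor}[eGinUE]\label{cor:wU}
Let $\varphi(\lambda)=\sqrt{\gamma/2\pi}\,e^{-\gamma(\lambda-\lambda_0)^2/2}$. Under \eqref{weak}, $t=\OO-1$ has the limiting density
\[
\frac{\gamma^3\,e^{-\gamma/t+\gamma\lambda_0^2/(t+2)}}{2\,t^{9/2}\sqrt{t+2}\,\int_{-1}^1\varphi}
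\int_{-1}^1\!\int_{-1}^1(\lambda_1-\lambda_2)^2\varphi(\lambda_1)\varphi(\lambda_2)\,R\;d\lambda_1d\lambda_2 .
\]
Here, with $\ell_j=\lambda_j+\frac{\lambda_0t}{t+2}$, $v_1=\frac t{2\gamma}$ and $v_2=\frac{t^2}{2\gamma(t+2)}$,
\[
R=\prod_{j=1}^2\big[\ell_j^2+v_1+v_2+(1+t)(1-\lambda_j^2)\big]+2v_1^2+2v_2^2+4v_2\ell_1\ell_2 .
\]
\end{cor}

If we put $t=\gamma s$ and let $\gamma\to0$, this density becomes $\frac1{3\sqrt\pi}s^{-9/2}(1+s+\frac34s^2)e^{-1/s}$. That is the law of the GUE fidelity susceptibility \cite{SMKZ}, as perturbation theory suggests.

Let $\mathcal G$ be the set of Hermitian matrices $\mathcal U=\left(\begin{smallmatrix}K&Q\\Q^\dagger&K^T\end{smallmatrix}\right)$, with $4\times4$ blocks and $Q^T=-Q$, such that $\mathcal U^2=1$ and $\Tr K=0$. This is the Grassmannian $Sp(4)/Sp(2)\times Sp(2)$, and $d\mathcal U$ denotes its invariant probability measure.

\begin{cor}[eGinOE]\label{cor:wO}
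Under \eqref{weak} with $\lambda_0>0$, the triple $(t_1,t_2,u)$ converges in distribution, and hence so does $\OO$. The limiting density of the triple is a constant multiple of
\begin{multline*}
\frac{|t_1-t_2|\,e^{-\gamma/(2t_1)-\gamma/(2t_2)}}{u_0(t_1t_2)^5\sqrt{\omega_1\omega_2-1}}
\exp\Big[-\frac{\gamma\lambda_0^2}8\Big(4|u|^2+\frac{(t_1(u_0-u_2)+t_2(u_0+u_2))^2}{\omega_1\omega_2-1}\Big)\Big]\\
\times\int_{\mathcal G}e^{-\frac\gamma4\Tr(K-\lambda_0\Sigma)^2}
\av{\Pf\big[Q,\;iK\otimes1+\tfrac i2\lambda_0\Sigma\otimes T-1\otimes\Xi_\infty,\;\Omega\big]}d\mathcal U .
\end{multline*}
Here $\Xi_\infty$ is real Gaussian with means $\frac12\lambda_0\theta_{ij}(\omega_j(J_u)_{ij}+(J_u)_{ji})$ and covariances $\gamma^{-1}\theta_{ij}(\omega_j\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, where $\theta_{ij}=t_it_j/(\omega_i\omega_j-1)$.
\end{cor}

\subsection{Discussion of open problems}

The corollaries cover every regime in which \cite{CFW} computed the mean, and also the strongly non-Hermitian edge away from the real axis. We have not reduced $\Phi_N$ in \eqref{PO} to Hermite sums like \eqref{PhiU}. Nor have we taken limits at the edge when $\tau\to1$, or at the two points where the eGinOE droplet's boundary meets the real axis. Universality of the laws in Corollaries \ref{cor:dep}--\ref{cor:wO} beyond Gaussian matrices is not addressed here.

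\section{Derivation of the Main Results}\label{sec:finite}

Throughout, $n=N-r$ and $m=N-2r$. In the eGinUE we set $Z=z$, $P_Z=1$, $T=t_1=t$ and $\Omega=\omega$. The Hilbert--Schmidt norm is written $\|\cdot\|_2$.

\subsection{Incomplete Schur decomposition}\label{sec:schur}

We take the following facts from \cite[Sections 3.1 and 3.3, Corollaries 3.4 and 3.8]{CFW}. The Jacobians go back to \cite{E,FK}.

\begin{prop}\label{prop:schur}
For each eigenvalue $z$, the matrix $X$ is unitarily, respectively orthogonally, equivalent to $\left(\begin{smallmatrix}Z&W\\0&Y\end{smallmatrix}\right)$. For $r=2$ one may take $u=(0,\sqrt{u_0^2-1})$. The mean counting measure of $(Z,W,Y)$ is $|\det(z-Y)|^2/n!$ times the product of three measures: the ensemble of size $n$ for $Y$, independent centred Gaussian entries of variance $\sigma^2$ for $W$, and
\begin{equation}\label{Zlaw}
\frac{e^{-V}}{\pi\sigma}\,d^2z\quad(r=1),\qquad
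\frac{4y^2\,e^{-V-2y^2|u|^2/\sigma^2}}{\pi\sigma(1+\tau)}\,d^2z\,du_0\quad(r=2).
\end{equation}
Moreover,
\begin{equation}\label{moments}
\av{|\det(z-Y)|^2}=n!\sum_{j=0}^n\pi_j,\qquad
\av{|\det(z-Y)|^2\|(z-Y)^{-1}\|_2^2}=n!\sum_{j=0}^n(n-j)\pi_j,
\end{equation}
where $\pi_j=|p_j|^2/j!$ for $r=1$, and $\pi_j=\sum_{i\le j}\tau^{j-i}|p_i|^2/i!$ for $r=2$.
\end{prop}

Define the $r\times n$ matrix $B$ by $ZB-BY=W$. Then $(1,B)$ intertwines the block matrix with $Z$, so the non-zero rows of $P$ are $P_Z(1,B)$. With $T=BB^\dagger$ this gives $\OO=\Tr P_Z(1+T)P_Z^\dagger$. For $r=1$ this is $1+t$. For $r=2$ it is \eqref{Oreal}, once $T$ has been diagonalised by a rotation.

\begin{rem}\label{rem:small}
In the eGinOE, $\OO=u_0^2$ for $N=2$. For $N=3$, $Y$ is a scalar and $\OO=u_0^2+\|P_ZW\|_2^2/|z-Y|^2$. Proposition \ref{prop:schur} gives these two laws directly.
\end{rem}

The real Jacobian of $B\mapsto W$ is $|\det(z-Y)|^2$ in both ensembles. By invariance of $Y$, the density of $B$ depends on $B$ only through $T$. We pass to polar coordinates for $r=1$ and use the Wishart Jacobian for $r=2$. The joint density of $(Z,T)$ is then \eqref{Zlaw} multiplied by
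\begin{equation}\label{Tlaw}
\frac{\mathfrak c(T)}{n!\,\sigma^{2n}}\,\mathcal M,\qquad
\mathcal M=\av{|\det(z-Y)|^4\,e^{-\|ZB-BY\|_2^2/(r\sigma^2)}},\qquad B=(T^{1/2},0).
\end{equation}
Here $\mathfrak c=t^{n-1}/(n-1)!$ for $r=1$, and $\mathfrak c=(\det T)^{(n-3)/2}/(4\pi(n-2)!)$ for $r=2$.

\subsection{A duality formula}

In the eGinUE we use $H$ and $Q$ with some entries deleted: $H_{fg}=0$ if $\Sigma_f\neq\Sigma_g$, and $Q_{fg}=0$ if $\Sigma_f=\Sigma_g$. Thus $H=H_1\oplus H_2$ and $Q=\left(\begin{smallmatrix}0&C\\-C^T&0\end{smallmatrix}\right)$. The next lemma is a variant of standard Grassmann dualities; see \cite{TZ,MO} and the review \cite{For}.

\begin{lem}\label{lem:dual}
Let $\tilde Y$ be a centred Gaussian $n\times n$ matrix, and let $\omega_1,\dots,\omega_n\ge1$. For $r=2$, suppose that $\tilde Y$ is real with $\langle\tilde Y_{ij}\tilde Y_{kl}\rangle=\omega_j\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$. For $r=1$, suppose that the first of these two terms is $\langle\tilde Y_{ij}\overline{\tilde Y_{kl}}\rangle$ and the second is $\langle\tilde Y_{ij}\tilde Y_{kl}\rangle$. Then, for any matrices $M_1,\dots,M_4$,
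\[
\Big\langle\prod_{f=1}^2\det(M_f-\tilde Y)\prod_{f=3}^4\det(M_f-\overline{\tilde Y})\Big\rangle
=\av{\Pf\big[Q,\ \textstyle\bigoplus_fM_f+i\sqrt\tau H\otimes1,\ \diag(\omega_j)\big]}.
\]
\end{lem}

\begin{proof}
Write the $f$-th determinant as a Berezin integral over vectors $\bar\psi_f,\psi_f$. Averaging over $\tilde Y$ produces the exponential of
\[
-\sum_{f<g}(\bar\psi_f^T\bar\psi_g)\big(\psi_f^T\diag(\omega_j)\psi_g\big)-\frac\tau2\sum_{f,g}(\bar\psi_f^T\psi_g)(\bar\psi_g^T\psi_f).
\]
For $r=1$, the first sum is restricted to $\Sigma_f\ne\Sigma_g$ and the second to $\Sigma_f=\Sigma_g$. The same exponential is the $(H,Q)$ average of the exponential of
\[
\sum_{f<g}\big[Q_{fg}\bar\psi_f^T\bar\psi_g-\bar Q_{fg}\psi_f^T\diag(\omega_j)\psi_g\big]+i\sqrt\tau\sum_{f,g}H_{fg}\bar\psi_f^T\psi_g .
\]
The Berezin integral is now Gaussian and gives the Pfaffian. The sign is fixed by $\Pf[0,\mathbf A,\Omega]=\det\mathbf A$.
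\end{proof}

For $r=1$ we define $\DD$ and $\Pi$ as in \eqref{DPi}, with $\mathbf A=\mathcal A+\diag(\zeta,\zeta,\bar\zeta,\bar\zeta)$ and $\zeta$ as in \eqref{zeta}.

\begin{prop}\label{prop:tilt}
Let $T$ be diagonal and let $Y_0$ be the upper left $r\times r$ block of $Y$. Then
\[
\mathcal M=\mathcal N\prod_{i=1}^r\Big(\frac{\sigma^2}{t_i+\sigma^2}\Big)^{4+m/r}\av{\DD^m\Pi},\qquad
\mathcal N=\av{e^{-\|ZT^{1/2}-T^{1/2}Y_0\|_2^2/(r\sigma^2)}}.
\]
\end{prop}

\begin{proof}
Put $t_i=0$ and $\omega_i=1$ for $i>r$. Absorb the exponential in $\mathcal M$ into the law of $Y$. The coefficient of $|Y_{ij}|^2$ in the Gaussian weight is then multiplied by $\omega_i$. Each pair $(Y_{ij},Y_{ji})$ with $i\le r<j$ contributes a normalising factor $S_i^{1/r}$, where $S_i=\sigma^2/(t_i+\sigma^2)$. The block $Y_0$ contributes $\mathcal N$.

Under the new law, the covariances of $Y_{ij}$ are those of $\tilde Y_{ij}$ multiplied by $\sigma^2/(\omega_i\omega_j-\tau^2)$. The mean vanishes outside $Y_0$, and on $Y_0$ it is
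\[
\av{Y_{ij}}=\sqrt{t_it_j}\,\frac{\omega_jZ_{ij}+\tau\bar Z_{ji}}{\omega_i\omega_j-\tau^2}.
\]
Let $S=\diag(S_i)$. The key identity is
\[
\frac1{S_iS_j}\,\frac{\sigma^2}{\omega_i\omega_j-\tau^2}=1+v_{ij},
\]
in which $v_{ij}\ge0$, and $v_{ij}=0$ unless $i,j\le r$. Hence $S^{-1/2}YS^{-1/2}$ has the law of $\tilde Y+(\Xi\oplus0)$, with $\Xi$ independent of $\tilde Y$. For $r=2$, $\Xi$ is given by \eqref{Xi}. For $r=1$, $\Xi$ is a complex scalar, and $\zeta=zt/\sigma^2-\Xi$ has the law \eqref{zeta}. Therefore $\det(z-Y)$ has the law of
\[
\det S\cdot\det\big(z+(\sigma^{-2}zT-\Xi)\oplus0-\tilde Y\big).
\]
Apply Lemma \ref{lem:dual} at fixed $\Xi$. The Pfaffian factorises. The first $r$ indices give $\Pi$, and each of the remaining $m$ indices gives $\DD$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:U} -- eGinUE}

The real and imaginary parts of $Y_0$ are independent with variances $(1\pm\tau)/2$. Hence
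\[
\mathcal N=\frac\sigma{\sqrt{\omega^2-\tau^2}}\exp\Big[-V+\frac{\sigma^2x_0^2}{\omega-\tau}+\frac{\sigma^2y_0^2}{\omega+\tau}\Big].
\]
Together with \eqref{Tlaw} and Proposition \ref{prop:tilt}, this gives \eqref{PU} with $\Phi_N=\av{\DD^m\Pi}/(m!(m+1)!)$. It remains to evaluate this moment.

Write $\mathcal A=\mathcal A_1\oplus\mathcal A_2$. Then
\begin{equation}\label{PiU}
\Pi=\det\begin{pmatrix}\mathcal A_1+\zeta&C\\-\omega C^\dagger&\mathcal A_2^T+\bar\zeta\end{pmatrix},
\end{equation}
and $\DD$ is the case $\zeta=0$, $\omega=1$. By unitary invariance of $C$, we may replace $\mathcal A_1$ and $\mathcal A_2^T$ by $\diag(a_1,a_2)$ and $\diag(b_1,b_2)$. With $i'=3-i$,
\[
\Pi=\prod_i(a_i+\zeta)(b_i+\bar\zeta)+\omega\sum_{i,j}(a_{i'}+\zeta)(b_{j'}+\bar\zeta)|C_{ij}|^2+\omega^2|\det C|^2 .
\]
Let $\DD=\DD_0+\DD_1+\DD_2$ be the corresponding three terms of $\DD$. Put
\[
\chi_{jk}(a)=\frac{a_1^ja_2^k-a_1^ka_2^j}{a_2-a_1},\qquad [jk]=\frac{\chi_{jk}(a)\chi_{jk}(b)}{j!\,k!}.
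\]
By Lemma \ref{lem:dual} with $\tau=0$, $\av{\DD^m}_C$ is the average of $\prod_i\det(a_i-Y)\det(b_i-\bar Y)$ over complex Ginibre matrices $Y$ of size $m$. The formula of Akemann and Vernizzi \cite{AV} evaluates it as
\begin{equation}\label{AV}
\av{\DD^m}_C=m!\,(m+1)!\sum_{0\le j<k\le m+1}[jk].
\end{equation}

\emph{Terms without $\zeta$.} Write $\av{\DD^m\DD_i}_C=m!(m+1)!\sum_{j<k\le N}e_i\,[jk]$. Since $a_1a_2\chi_{jk}=\chi_{j+1,k+1}$, we have $e_0=jk$. Formula \eqref{AV} for $m+1$ gives $e_0+e_1+e_2=N(N-1)$. Applying $\sum a_i\partial_{a_i}$ to that formula gives $2e_0+e_1=N(j+k-1)$. Hence
\begin{equation}\label{ei}
e_1=j(N-k)+k(N-j)-N,\qquad e_2=(N-j)(N-k).
\end{equation}

\emph{Terms with $\zeta$.} Rescaling row $i$ of $C$ shows that inserting $\sum_j|C_{ij}|^2$ in \eqref{AV} acts as the operator $N-a_i\partial_{a_i}$. So inserting $\sum_{i,j}|C_{ij}|^2$ multiplies $[jk]$ by $(N-j)+(N-k)+1$. Inserting $\sum_{i,j} a_{i'}|C_{ij}|^2$ acts as $N(a_1+a_2)-a_1a_2(\partial_{a_1}+\partial_{a_2})$, which sends
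\[
\chi_{jk}(a)\mapsto(N-k)\chi_{j+1,k}(a)+(N-j)\chi_{j,k+1}(a).
\]
The same holds for $b$.

Now compare with the quantity
\[
\frac{\det[\mathsf L(a_i,b_j)]_{i,j=1}^2}{(a_2-a_1)(b_2-b_1)},\qquad
\mathsf L(a,b)=\sum_{j<N}\big[(a+\zeta)(b+\bar\zeta)+\omega(N-j)\big]\frac{(ab)^j}{j!}.
\]
By the Cauchy--Binet formula, its coefficients of $\omega^0$ and $\omega^2$ agree with those of $\av{\DD^m\Pi}_C/(m!(m+1)!)$. Its coefficient of $\omega$ is
\[
\sum_{j,k<N}\frac{N-k}{j!\,k!}\,(\chi_{j+1,k}+\zeta\chi_{jk})(a)\,(\chi_{j+1,k}+\bar\zeta\chi_{jk})(b).
\]
This reproduces all the terms found above, except the $-N$ in $e_1$ and the $+1$ in the coefficient of $|\zeta|^2$. We must therefore add
\[
\omega|\zeta|^2\sum_{j<k<N}[jk]-\omega N\sum_{j<k\le N}[jk].
\]

Finally, we average over $H_1$ and $H_2$. We have $a_i=z+i\sqrt\tau h_i$, where $(h_1,h_2)$ has density $\frac12(h_1-h_2)^2$ relative to two standard Gaussians. For a standard Gaussian $h$, $\av{(z+i\sqrt\tau h)^j}=p_j(z)$. Gaussian integration by parts then gives $\av{\chi_{jk}(a)}=p_jp_k'-p_j'p_k$. By Cauchy--Binet again, the three expressions above average to $\WW[L_\zeta]$, $\omega|\zeta|^2\WW[G_N]$ and $-\omega N\WW[G_{N+1}]$. This proves \eqref{PhiU}. \qed

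\subsection{Proof of Theorem \ref{thm:O} -- eGinOE}

A rotation through an angle $\vartheta$ that diagonalises $T$ rotates $u$ through $2\vartheta$. With the random ordering of Remark \ref{rem:coord},
\[
du_0\,dT=\frac{|t_1-t_2|}{4u_0}\,dt_1\,dt_2\,d^2u .
\]
Let $q(A)=\Tr(AA^T-\tau A^2)$. The four-dimensional Gaussian integral $\mathcal N$ equals
\[
\frac{(1-\tau)\sigma\,e^{-\mathcal V/(2\sigma^2)}}{\sqrt{(\omega_1-\tau)(\omega_2-\tau)(\omega_1\omega_2-\tau^2)}},\qquad
\mathcal V=\min_{A}\big[q(A)+\|ZT^{1/2}-T^{1/2}A\|_2^2\big].
\]
The minimiser is the mean of $Y_0$ found in Proposition \ref{prop:tilt}, and substituting it gives \eqref{calV}. Multiplying \eqref{Zlaw} by \eqref{Tlaw} and using Proposition \ref{prop:tilt} gives \eqref{PO}. \qed

\section{Asymptotic Analysis for Large Matrix Size}\label{sec:asym}

\subsection{Preliminaries}

In this section $\|\cdot\|$ is the operator norm, $\eta=\sqrt{1-|w|^2}$, and $w_1,w_2$ are the real and imaginary parts of $w$. In estimates, $c$ and $C$ are positive constants independent of $N$.

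\paragraph{The moment $\Phi_N$.} Since $\DD^m\Pi$ is a polynomial, we may shift $H$ by a complex matrix so that $\mathcal A$ becomes $\hat z_0+ik$, with $k=\sqrt\tau H$. This introduces the factor $\exp(2V-2|z_0|^2-i\Tr\hat z_0^\dagger k)$. Set
\[
K=y_0\Sigma+k,\qquad \KK=\begin{pmatrix}K&Q\\Q^\dagger&K^T\end{pmatrix},\qquad \Delta=\frac{x_0^2+\KK^2-m}{\sqrt m}.
\]
Then $\DD^2=\det(x_0+i\KK)$. The eigenvalues $\xi_1,\dots,\xi_4$ of $\KK$ are doubly degenerate, and $\DD=\prod_j(x_0+i\xi_j)$. Here $\KK$ represents a general Hermitian $4\times4$ matrix, complex for $r=1$ and quaternionic for $r=2$. Let $dQ=\prod d^2Q_{fg}/\pi$, over the independent entries. Stirling's formula gives
\begin{equation}\label{shift}
\Phi_N\sim\frac{e^{2V}}{2\pi m^{1+r}}\int\av{I\,\Pi}dQ,\qquad I(k,Q)=e^{\frac12\Tr k^2+F},\qquad F=\sum_{j=1}^4f(\xi_j),
\end{equation}
where the average is over $k$ and $\Xi$ (or $\zeta$), and
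\[
f(\xi)=m\log\frac{x_0+i\xi}{\sqrt m}+\frac{m-x_0^2-\xi^2}2-ix_0\xi .
\]
We have $\RE f=-\frac m2(v-1-\log v)$ with $v=(x_0^2+\xi^2)/m$. Hence
\begin{equation}\label{dom1}
\RE F\le-c\min(\|\Delta\|^2,\sqrt m\|\Delta\|)\le c-c\|\Delta\| .
\end{equation}
Let $\KK_0,\Delta_0$ be the values of $\KK,\Delta$ at $k=0$. From $\|\KK\|^2\le m(1+\|\Delta\|)$ we get $\|\Delta_0\|\le1+2\|\Delta\|+2\|k\|^2$. So for every small $\varepsilon>0$,
\begin{equation}\label{dom2}
|I|\le C\exp\big[(\tfrac12+2\varepsilon)\Tr k^2-\varepsilon\|\Delta_0\|\big].
\end{equation}
If $\tau$ stays away from $1$, this is integrable against the law of $k$, even after multiplication by a polynomial.

Put $U=(x_0-i\KK_0)/\sqrt m$ and $\tilde k=k\oplus k^T$. Then
$(x_0+i\KK_0)^{-1}=U/(\sqrt m+\Delta_0)$.
Expanding $\log\det(x_0+i\KK)$ for bounded $k$ and $\Delta_0$ gives
\begin{equation}\label{expand}
\log\frac{I(k,Q)}{I(0,Q)}=-\frac i2\Tr(\Delta_0U\tilde k)+\frac14\Tr(U\tilde k)^2+o(1).
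\end{equation}

\paragraph{The factor $\Pi$.} Put $\varrho=\Lambda/\sigma$. By homogeneity,
\begin{equation}\label{homog}
\Pi=\varrho^{4r}\Pf\big[\sigma Q/\sqrt\Lambda,\ \mathbf A/\varrho,\ \Omega/\Lambda\big].
\end{equation}
For $r=2$, let $\Xi^\circ=\Xi-\av\Xi$ and $M_{ij}=c_{ij}(\omega_j(J_u)_{ij}+\tau(J_u)_{ji})$. After the shift, \eqref{Xi} and \eqref{DPi} give
\begin{equation}\label{Asplit}
\mathbf A=iK\otimes1+1\otimes\frac{(1-\tau)x_0\Omega}{\Omega-\tau}+\frac y{\sigma^2}(i\Sigma\otimes T-1\otimes M)-1\otimes\Xi^\circ .
\end{equation}
We have $v_{ij}\le\sigma^{-2}$ and $0\le1-c_{ij}\le\omega_i^{-1}+\omega_j^{-1}$. Consequently
\begin{equation}\label{AL}
\frac{\mathbf A}\varrho=\frac y\sigma\mathbf L+\frac{\mathbf R}\varrho,\qquad
\mathbf L=(i\Sigma\otimes1-1\otimes J_u)(1\otimes T/\Lambda).
\end{equation}
For bounded $u$ and $T/\Lambda$, the remainder satisfies
\[
\|\mathbf R\|\le C\sqrt N(1+t_1/t_2+t_2/t_1)+\|k\|+\|\Xi^\circ\|,
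\]
and the entries of $\Xi^\circ$ have variance $O(N)$. The $8\times8$ matrix $\mathbf L$ has rank four.

\paragraph{The explicit factors.} Set
\[
\mathcal B=e^{V-\mathcal V/(r\sigma^2)}\prod_{i=1}^r(1+\sigma^2/t_i)^{-N/r},
\]
where for $r=1$ the first exponent means $\sigma^2x_0^2/(\omega-\tau)+\sigma^2y_0^2/(\omega+\tau)$. For $r=2$, write $t_{1,2}=te^{\pm\theta}$ and $Z'=T^{-1/2}ZT^{1/2}=x+yJ_{u'}$. Then
\[
u_1'=u_1,\qquad u_2'=u_2\cosh\theta-u_0\sinh\theta,\qquad \OO=u_0^2+tu_0u_0' .
\]
Expand the minimisation problem for $\mathcal V$ about $A=Z'$. With $e=Z'-\tau Z'^T$ this gives
\begin{equation}\label{Valt}
V-\frac{\mathcal V}{2\sigma^2}=-\frac{2y^2|u'|^2}{\sigma^2}+\frac1{2\sigma^2}\sum_{i,j}\frac{\omega_je_{ij}^2+\tau e_{ij}e_{ji}}{\omega_i\omega_j-\tau^2}.
\end{equation}

\begin{lem}\label{lem:tight}
In the regimes of Corollaries \ref{cor:dep}--\ref{cor:wO}, let $\Lambda=\sigma^2(N-x_0^2)$, and fix $u_0$ if $r=2$. Then $\av{\Tr T\mid Z}\le C\Lambda$. Also, for each $p\ge1$ and all large $N$, $\mathcal B\le C_p\prod_i(t_i/\Lambda)^p$.
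\end{lem}

\begin{proof}
We have $P_ZB=P_ZW(z-Y)^{-1}$. So \eqref{moments} gives $\av{\|P_ZB\|_2^2\mid Z}\le n\sigma^2\|P_Z\|_2^2$. By \eqref{Oreal}, $\Tr T\le4\|P_ZB\|_2^2$. This proves the first claim.

For the second, drop the non-negative last term of \eqref{calV}, and use
\[
\frac{\sigma^2}{\omega_i-\tau}\le\frac{\sigma^2}{t_i+\sigma^2/2}\le\log(1+\sigma^2/t_i).
\]
In these regimes $y^2/(1-\tau)$ is bounded and $x_0^2\le(1-c)N$. Hence $\mathcal B\le C\prod_i(1+\sigma^2/t_i)^{-cN}$, which implies the claim.
\end{proof}

We use the lemma as follows. Write the density of $T/\Lambda$ given $Z$ as $c_Ng_N$, with $c_N$ independent of $u_0$. Suppose that $g_N$ converges pointwise to a function $g$ with non-zero integral. Suppose also that, on each bounded set, $g_N/\mathcal B$ is bounded by a fixed negative power of $\prod_i(t_i/\Lambda)$. The second claim then gives $L^1$ convergence on bounded sets, and the first gives tightness. So $g$ is integrable, $c_N\to1/\int g$, and the densities converge in $L^1$. In particular, $\int g$ does not depend on $u_0$. We can then average over $u_0$, whose density given $z$ is proportional to $e^{-2y^2u_0^2/\sigma^2}$ by \eqref{Zlaw}.

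\subsection{Asymptotic analysis at strong non-Hermiticity}

\subsubsection{Proof in the bulk and at the edge}

Passing to subsequences, we may assume that $\tau$ converges. Fix $t=\Lambda s$. For $r=2$, also fix $(\tilde\theta,\tilde u)=(y/\sigma)(\theta,u)$, and note that $y/\sigma\to\infty$. We find the pointwise limit of the joint density and then check that no mass is lost.

\emph{Step 1: the weight $I$, when $\lim\tau<1$.} Write
\[
Q=\begin{pmatrix}qJ&C\\-C^T&\bar q'J\end{pmatrix},\qquad
k=\begin{pmatrix}k_1&k_3+lJ\\(k_3+lJ)^\dagger&k_2^T\end{pmatrix},\qquad k_3=k_3^T .
\]
For $r=1$ the variables $\mathbf q=(q,q')^T$, $k_3$ and $l$ are absent. The integrand is invariant under $(k,Q)\mapsto(gkg^\dagger,gQg^T)$ for unitary $g$ commuting with $\Sigma$. We may therefore take $C=(m-|z_0|^2+\sqrt mD)^{1/2}$ with $D$ Hermitian. The measure on $C$ becomes a multiple of Lebesgue measure on $D$, with eigenvalue density $\frac12m^2(d_1-d_2)^2$.

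The diagonal and off-diagonal blocks of $\Delta_0$ show that $|\mathbf q|\le C\|\Delta_0\|$ and $\|D\|\le C(1+\|\Delta_0\|)^2$. So \eqref{dom2} justifies dominated convergence in the variables $(k,D,\mathbf q)$.

At $k=0$,
\[
\DD=\det(m+\sqrt mD)+\bar z_0^2|q|^2+z_0^2|q'|^2-2\det C\,\RE(q\bar q')+|qq'|^2 .
\]
Put $\mathbf w=(\bar w,w)^T$. In \eqref{expand}, the diagonal blocks of $U$ tend to $\diag(\bar w,\bar w,w,w)$, and its upper right block tends to $-i\eta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The upper left block of $\Delta_0U$ tends to
\[
\begin{pmatrix}\bar wD&-\eta(\mathbf w^T\mathbf q)J\\ \eta(\mathbf q^\dagger\mathbf w)J&wD^T\end{pmatrix},
\]
and its lower right block is the transpose of the upper left one. It follows that $I\to e^{\mathcal S}$, where
\begin{align*}
\mathcal S={}&-\tfrac12\Tr D^2-i\Tr D(\bar wk_1+wk_2)+\tfrac12\Tr(\bar w^2k_1^2+w^2k_2^2-2\eta^2k_1k_2)\\
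&+\|k_3\|_2^2+2(|w|^2-\eta^2)|l|^2-\mathbf q^\dagger\Gamma\mathbf q+2i\eta(\bar l\,\mathbf w^T\mathbf q+l\,\mathbf q^\dagger\mathbf w),
\qquad \Gamma=\begin{pmatrix}1-\bar w^2&\eta^2\\\eta^2&1-w^2\end{pmatrix}.
\end{align*}

The real part of $\Gamma$ is positive definite, $\det\Gamma=4w_2^2$, and $\mathbf w^T\Gamma^{-1}\mathbf w=-1$. Integrating the second line over $\mathbf q$ therefore leaves $\exp(\|k_3+lJ\|_2^2)/(4w_2^2)$. Its average is $1/(4w_2^2(1-\tau)^4)$.

In the bulk, integrating the first line over $D$ leaves $2\pi m^2e^{-\Tr k_1k_2}$, whose average is $2\pi m^2\sigma^{-4}$. At the edge we have $\eta=0$, and we average over $k_1,k_2$ first. This leaves $\beta^{-4}\exp(-\sigma^2\Tr D^2/(2\beta^2))$. Since $(|z_0|^2-m)/\sqrt m\to\beta\delta/\sigma$, the variables $v_j=\sigma d_j/\beta$ carry the measure
\[
\tfrac12m^2\sigma^{-4}(v_1-v_2)^2e^{-(v_1^2+v_2^2)/2}dv_1dv_2,\qquad v_1,v_2>\delta .
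\]

\emph{Step 2: the bulk when $\tau\to1$.} We show that the bulk asymptotics of Step 1 remain valid. Let $\epsilon=(1-\tau)/\tau$, so that $\epsilon\to0$ and $\epsilon m\to\infty$. Including the density of $k$, the integrand is a constant times $\exp(F-\frac\epsilon2\Tr k^2)$. The value given by Step 1 has order $m^{4r}(\epsilon m)^{2-4r}$.

Put $\mathbf x=(k,D,\mathbf q)$. Outside a small ball $|\mathbf x|\le c_0\sqrt m$, either $\|\Delta\|$ or $\|k\|$ is at least $c\sqrt m$. Diagonalising $\KK$ gives $\int e^{-c\|\Delta\|}d\KK=O(m^{4r})$. By \eqref{dom1}, the outside therefore contributes $O(m^{4r}(e^{-c\sqrt m}+e^{-c\epsilon m}))$, which is negligible.

Inside the ball, $F/m$ is a smooth function of $\mathbf x/\sqrt m$, uniformly in $N$. It vanishes with its gradient on the manifold $\Delta=0$, which passes through the origin. Its quadratic part at the origin tends to $\mathcal S-\frac12\Tr k^2$. Choose smooth coordinates $(\mathbf a,\mathbf b)$ on the scale $\sqrt m$, tangent to the identity at the origin, in which the manifold is $\mathbf b=0$. Then \eqref{dom1} gives $\RE F\le-c|\mathbf b|^2$.

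The form $\RE\mathcal S$ is negative definite on $\{k=0\}$, so no non-zero tangent vector of the manifold has $k=0$. Hence $\|k\|\ge c|\mathbf a|-C|\mathbf b|$. After rescaling $\mathbf a$ by $\epsilon^{-1/2}$, dominated convergence applies. It gives the same limit as for the Gaussian integral in which $F$ is replaced by $\mathcal S-\frac12\Tr k^2$. That Gaussian integral was evaluated in Step 1 for every $\tau<1$. The argument is unchanged if we insert a factor that is polynomially bounded in $\KK/\sqrt m$ and converges when $\mathbf x=o(\sqrt m)$. The normalised $\Pi$ of the next step is such a factor.

\emph{Step 3: the factor $\Pi$.} For $r=1$, \eqref{zeta} gives $\av\zeta=-\tau\bar z_0+o(\sqrt N)$, and $\zeta$ has variance $O(t/\sigma^2)$. In the bulk $\varrho\gg\sqrt N$, while at the edge $\varrho=\beta\sqrt N$. So \eqref{PiU} gives
\[
\frac\Pi{\varrho^4}\to\Pi_\infty=\begin{cases}s^2&\text{in the bulk},\\ \prod_j(1+s(v_j-\delta))&\text{at the edge}.\end{cases}
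\]

For $r=2$, use \eqref{homog} and \eqref{AL}. Since $\mathbf L$ has rank four, $\Pi/\varrho^8$ is a polynomial of degree at most four in the large parameter $y/\sigma$. Its coefficients are polynomially bounded in the integration variables. We need the limit of the top coefficient.

We have $\mathbf L\to s(i\Sigma\otimes1-1\otimes J)$ and $\Omega/\Lambda\to s$, and the entries $q,q'$ drop out of $\sigma Q/\sqrt\Lambda$. In the bulk $\mathbf R/\varrho\to0$. At the edge, $c_{ij}=1+(\frac{\sigma^2}2-1)(t_i^{-1}+t_j^{-1})+O(t^{-2})$. This gives $M-J_uT\to-\tau(1+\tau)J$, and so
\[
\mathbf R/\sqrt N\to(1-\tau)w_1+w_2(i\Sigma\otimes1+\tau\,1\otimes J).
\]
Now diagonalise $J$. The limiting Pfaffian becomes
\[
\det\begin{pmatrix}\mathbf A_+&\tilde Q\\-s\tilde Q^\dagger&\mathbf A_-^T\end{pmatrix},
\]
where $\tilde Q=\lim\sigma Q/\sqrt\Lambda$, and $\mathbf A_\pm$ is the normalised $\mathbf A$ with $J=\pm i$. The large entries are $-2isy/\sigma$ in positions $3,4$ of $\mathbf A_+$, and $2isy/\sigma$ in positions $1,2$ of $\mathbf A_-$. In the complementary minor, the diagonal entries are zero in the bulk. At the edge they are $(w-\tau\bar w)/\beta$ and its conjugate. This minor is therefore the limiting determinant for $r=1$, and
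\[
\Pi\sim\varrho^8(2sy/\sigma)^4\,\Pi_\infty .
\]

Let $\Psi=s^2$ in the bulk and $\Psi=\Psi_\delta(s)$ at the edge. Steps 1--3, together with Andr\'eief's identity at the edge, give
\begin{equation}\label{Phiasym}
\Phi_N\sim e^{2V}\frac{\varrho^4}{\sigma^4}\,\Psi\times
\begin{cases}1&(r=1),\\ \dfrac{(2sy\varrho/\sigma)^4}{4y^2(1-\tau)^2}&(r=2).\end{cases}
\end{equation}

\emph{Step 4: the explicit factors.} For $r=1$,
\[
\log\mathcal B=\frac{\sigma^2(|z_0|^2-N)}t+\frac{\sigma^2}{t^2}\Big[\frac{N\sigma^2}2-(1-\tau)x_0^2-(1+\tau)y_0^2\Big]+o(1).
\]
Hence $\mathcal B\to\mathcal B_\infty$, where $\mathcal B_\infty=e^{-1/s}$ in the bulk and $\mathcal B_\infty=e^{\delta/s-1/(2s^2)}$ at the edge. By \eqref{PU} and \eqref{Phiasym},
\begin{equation}\label{limU}
\pi\sigma^2\Lambda\,\mathcal P_N\to s^{-5}\mathcal B_\infty\Psi .
\end{equation}

For $r=2$, consider $\log\mathcal B+2y^2|u'|^2/\sigma^2$, using \eqref{Valt}. At $(\theta,u)=0$ it equals $\log\mathcal B$ for $r=1$. It is even in $(\theta,u)$, and its second derivatives are $O(N\sigma^2/t)$. Since $\theta^2+|u|^2=O(1/(N\sigma^2))$, it differs from its value at zero by $o(1)$. We also have $|t_1-t_2|\,dt_1dt_2\sim4t^2|\theta|\,dt\,d\theta$. By \eqref{PO} and \eqref{Phiasym}, $\pi\sigma^2$ times the density in the variables $(s,\tilde\theta,\tilde u)$ tends to
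\[
s^{-5}\mathcal B_\infty\Psi\cdot\frac4\pi|\tilde\theta|\exp\big[-4\tilde u_1^2-2\tilde u_2^2-2(\tilde u_2-\tilde\theta)^2\big].
\]
The second factor is a probability density.

\emph{Step 5: total mass.} In the bulk, the limit in \eqref{limU} has integral $1$. Mehler's formula gives $G_\infty=e^V/\sigma$. For $r=2$ we have $\sum_j\pi_j\le G_\infty/(1-\tau)$ and $\int_1^\infty e^{-2y^2|u|^2/\sigma^2}du_0\le\sigma^2/(4y^2)$. So Proposition \ref{prop:schur} gives $\pi\sigma^2\rho_N\le1$ in both ensembles.

At the edge it is known that $\pi\sigma^2\rho_N\to\frac12\erfc(\delta/\sqrt2)$ in both ensembles; see \cite{LR,AP} and \cite[Proposition 2.1]{CW}. Put $m_j^\pm=\int_0^\infty v^je^{\pm\delta v-v^2/2}dv$. The integral of the limit in \eqref{limU} is
\[
\frac{e^{-\delta^2}}{2\pi}\det\begin{pmatrix}m_0^-&m_1^-&m_2^-\\m_1^-&m_2^-&m_3^-\\m_1^+&-m_2^+&m_3^+\end{pmatrix}
=\frac{e^{-\delta^2}}{2\pi}\,m_0^-(m_0^++m_0^-)=\tfrac12\erfc(\delta/\sqrt2).
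\]
Here we used $m^\pm_{j+1}=jm^\pm_{j-1}\pm\delta m_j^\pm$ for $j\ge1$, and $m_1^\pm=1\pm\delta m_0^\pm$.

In both cases, Fatou's and Scheff\'e's lemmas upgrade the pointwise convergence to $L^1$ convergence. Since $\OO/\Lambda\to s$ in these variables, Corollary \ref{cor:SNH} follows. \qed

\subsubsection{Proof in the depletion regime}

Here $y_0$ is fixed. Write $Q=(m-x_0^2+\sqrt mD)^{1/2}\Theta$, with $\Theta$ antisymmetric and unitary. For Hermitian $K$ let $K_+=\frac12(K+\Theta K^T\Theta^\dagger)$; this is an orthogonal projection onto a six-dimensional space. The singular value Jacobian of $Q$ is proportional to $(d_1-d_2)^4$. So, up to a constant, $dQ$ is the invariant measure on $\Theta$ times Lebesgue measure on the matrices $D=D_+$.

Apply \eqref{expand} about $K=0$, with $K$ in place of $k$. This gives
\[
F\to-\tfrac14\Tr D^2-iw\Tr DK_+-\eta^2\Tr K_+^2 ,
\]
and \eqref{dom2} provides domination. The $D$ integral is proportional to $e^{-\Tr K_+^2}$. Let $p=|\Theta_{12}|^2=|\Theta_{34}|^2$, so that $\Tr\Sigma_+^2=4p$. Averaging over $k$ gives
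\[
\av{e^{\frac12\Tr k^2-\Tr K_+^2}}\propto\exp\Big[-\frac{1-\tau}{1+\tau}\,y_0^2\Tr\Sigma_+^2\Big]=e^{-\kappa p}.
\]
The first row of $\Theta$ is a uniform unit vector in $\mathbb C^3$, so $p$ has density $2(1-p)$.

Fix $\mathbf s=T/\Lambda=\diag(ge^\theta,ge^{-\theta})$. Put $a=u_0$, $b=u_0'$ and $h=\cosh\theta$, so that $\OO/\Lambda\to s=gab$. By \eqref{homog} and \eqref{AL},
\[
\Pi/\varrho^8\to\Pf[\Theta,(y/\sigma)\mathbf L,\mathbf s].
\]
Write $P_Z=\mathbf r\,\mathbf l^T$. Let $(\mathbf r_f)=(\bar{\mathbf r},\bar{\mathbf r},\mathbf r,\mathbf r)$, and define $\mathbf l_f$ in the same way. The diagonal blocks of $\mathbf L$ are $2i\Sigma_f\mathbf r_f\mathbf l_f^T\mathbf s$. Taking a Schur complement, the Pfaffian equals
\[
g^4\det(1-\kappa\,\mathsf R\mathsf S)^{1/2}=g^4\big[1-\tfrac\kappa2\Tr\mathsf R\mathsf S+\kappa^2\Pf\mathsf R\,\Pf\mathsf S\big].
\]
Here $\mathsf R,\mathsf S$ are the antisymmetric $4\times4$ matrices
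\[
\mathsf R_{fj}=(\Theta^\dagger)_{fj}\,\mathbf r_f^T\mathbf r_j,\qquad
\mathsf S_{fj}=\Sigma_f\Sigma_j\Theta_{fj}\,\mathbf l_f^T\mathbf s\,\mathbf l_j .
\]
We have $\Theta_{12}\Theta_{34}=p\Pf\Theta$, and
\begin{gather*}
|\mathbf r|^2\,\mathbf l^T\mathbf s\bar{\mathbf l}=s,\qquad \RE[(\mathbf r^T\mathbf r)(\mathbf l^T\mathbf s\mathbf l)]=gh-s,\\
\frac{|\mathbf r^T\mathbf r|^2}{|\mathbf r|^4}=1-\frac1{a^2},\qquad
\frac{|\mathbf l^T\mathbf s\mathbf l|^2}{(\mathbf l^T\mathbf s\bar{\mathbf l})^2}=1-\frac1{b^2}.
\end{gather*}
The bracket is therefore
\[
E=1+2\kappa g(ab-ph)+\kappa^2g^2(a^2-p)(b^2-p).
\]

By \eqref{Valt}, $\mathcal B\to\exp[-h/g-\kappa(b^2-1)/2]$. The remaining factors of \eqref{PO} are proportional to $g^{-9}dg\,dh\,d\vartheta$, where $\vartheta$ is the angle of $u$. Now $dh\,d\vartheta$ is the hyperbolic area element in polar coordinates, and $b$ is the hyperbolic cosine of the distance to a point whose distance from the origin is $\operatorname{arccosh}a$. In polar coordinates about that point, the area element is $db\,d\phi$ and $h=ab+\sqrt{(a^2-1)(b^2-1)}\cos\phi$. Up to a constant independent of $a$, the limiting density given $u_0=a$ is thus
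\begin{equation}\label{deplim}
g^{-5}e^{-h/g-\kappa b^2/2}\Big[\int_0^1(1-p)e^{-\kappa p}E\,dp\Big]\,dg\,db\,\frac{d\phi}\pi .
\end{equation}
The bound on $\mathbf R$ gives the power bound required after Lemma \ref{lem:tight}. Hence the densities converge, and the total mass of \eqref{deplim} does not depend on $a$.

We compute this mass at $a=1$, where $h=b$. Integration by parts gives
\[
\kappa(\mu_2-\mu_1)=3\mu_1-\mu_0,\qquad 2\mu_0+\kappa(\mu_0-\mu_1)=1 .
\]
After the $g$ integral, the mass is
\[
\int_1^\infty e^{-\kappa b^2/2}\big[2\mu_0(3b^{-4}+\kappa b^{-2})+\kappa(\mu_0-\mu_1)(b^{-2}+\kappa)\big]db=e^{-\kappa/2}.
\]
Substituting $g=s/(ab)$ in \eqref{deplim} and averaging over $a$ proves Corollary \ref{cor:dep}. \qed

\subsection{Asymptotic analysis at weak non-Hermiticity}

Let $\nu=\sqrt{m-x_0^2}$ and $\epsilon=(1-\tau)/\tau$, so that $\epsilon\nu^2\to\gamma/2$. Up to a constant, the integral in \eqref{shift} is
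\[
\int e^{F-\frac\epsilon2\Tr(K-y_0\Sigma)^2}\av\Pi\,d\KK .
\]
We diagonalise $\KK$, with Jacobian $\prod_{i<j}|\xi_i-\xi_j|^{2r}$. On each half-line write $\xi_j=\pm\nu+e_j$. By \eqref{dom1}, $|e^F|\le Ce^{-c\sum|e_j|}$, and the second exponential factor is at most $1$. For bounded $T$ and $u$, $\av{|\Pi|}/\nu^{4r}$ is bounded by a polynomial in $\|\KK\|/\nu$. This follows from \eqref{zeta} and \eqref{Asplit}. So dominated convergence applies, and the power bound required after Lemma \ref{lem:tight} holds.

The Jacobian has order $\nu^{8r}$ when two signs are positive and two are negative. It is $O(\nu^{6r})$ for all other sign patterns. Moreover,
\[
e^{f(\nu)+f(-\nu)}=1,\qquad f'(\pm\nu)=0,\qquad f''(\pm\nu)\to(w\mp i\eta)^2-1 .
\]
The last limit has real part $-2\eta^2$ and modulus $2\eta$. The Gaussian integrals over the two pairs of $e_j$ are non-zero and complex conjugate. Therefore
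\begin{equation}\label{weakint}
\frac1{c_N\nu^{4r}}\int\av{I\,\Pi}dQ\to\int e^{-\frac\gamma4\Tr(K-\lambda_0\Sigma)^2}\lim\frac{\av\Pi}{\nu^{4r}}\,d\mathcal U ,
\end{equation}
with $c_N>0$ independent of $T$ and $u$. On the right, $\mathcal U=\lim\KK/\nu$ ranges over the traceless Hermitian involutions, and $K$ is its upper left block.

\subsubsection{eGinUE: proof of Corollary \ref{cor:wU}}

The eigenvalue density of the $4\times4$ GUE has normalising constant $288(2\pi)^2$. There are six sign patterns, and each pair of $e_j$ gives $4\pi/f''(\pm\nu)^2$. So we may take
\[
c_N=\frac{6(2\nu)^8(4\pi)^2}{288(2\pi)^2(2\eta)^4}\sim\frac43\nu^4m^2 .
\]
By the cosine--sine decomposition, the involution can be brought to the form
\[
\begin{pmatrix}\lambda&\sqrt{1-\lambda^2}\\\sqrt{1-\lambda^2}&-\lambda\end{pmatrix},\qquad\lambda=\diag(\lambda_1,\lambda_2),
\]
where $(\lambda_1,\lambda_2)$ has density $\frac38(\lambda_1-\lambda_2)^2$ on $[-1,1]^2$. The weight in \eqref{weakint} becomes $\frac{2\pi}\gamma\varphi(\lambda_1)\varphi(\lambda_2)$.

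By \eqref{zeta}, $(x_0+\zeta)/\nu\to g_1+i(g_2+\frac{\lambda_0t}{t+2})$, where $g_1,g_2$ are independent centred Gaussians of variances $v_1,v_2$. Then \eqref{PiU} gives
\[
\frac{\av\Pi}{\nu^4}\to\Big\langle\prod_{j=1}^2\big[g_1^2+(g_2+\ell_j)^2+\omega(1-\lambda_j^2)\big]\Big\rangle=R .
\]
Also $\mathcal B\to e^{-\gamma/t+\gamma\lambda_0^2/(t+2)}$. Inserting these limits in \eqref{PU},
\[
\pi\sigma^2\mathcal P_N\to\frac{\gamma^3e^{-\gamma/t+\gamma\lambda_0^2/(t+2)}}{2\,t^{9/2}\sqrt{t+2}}\iint(\lambda_1-\lambda_2)^2\varphi(\lambda_1)\varphi(\lambda_2)R\,d\lambda_1d\lambda_2 .
\]
The known limit of the density is $\pi\sigma^2\rho_N\to\int_{-1}^1\varphi$; see \cite{FKS} and \cite[Section 2.1]{CFW}. By Lemma \ref{lem:tight} no mass is lost. \qed

\subsubsection{eGinOE: proof of Corollary \ref{cor:wO}}

Under \eqref{weak},
\[
\frac y{\sigma^2\nu}\to\frac{\lambda_0}2,\qquad \frac{y^2}{\sigma^2}\to\frac{\gamma\lambda_0^2}4,\qquad c_{ij}\to\theta_{ij},\qquad \frac{v_{ij}}{\nu^2}\to\frac{\theta_{ij}}\gamma .
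\]
The second term of \eqref{Asplit} is $o(\nu)$. Hence \eqref{weakint} gives the integral over $\mathcal G$ in the corollary.

The diagonal terms of \eqref{calV} combine with $\prod_i(1+\sigma^2/t_i)^{-N/2}$ to give $e^{-\gamma/(2t_1)-\gamma/(2t_2)}$, up to a factor independent of $T$ and $u$. The last term of \eqref{calV}, together with the term $4y^2|u|^2$ in \eqref{PO}, gives the other exponential. The algebraic factors converge to those stated.

It remains to see that the limit does not vanish identically. As $T\to0$ we have $\theta_{ij}\to0$, so the Pfaffian tends to $\det(i\mathcal U)=1$, uniformly on $\mathcal G$. Thus, for each $u_0$, the limit is positive for small $T$ with $t_1\neq t_2$. The argument after Lemma \ref{lem:tight} completes the proof. \qed

\end{document}
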